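# A short linear-algebra proof that equivalence of finite-valued streaming string transducers is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscholl and Puppis proved that equivalence of finite-valued copyless streaming string transducers is decidable. We give a short, self-contained proof. Its only tools are positional notation for integers and the fact that a triangular matrix with nonzero diagonal has full rank. It yields an explicit bound on the length of a shortest counterexample. A separate final section extends decidability to copyful transducers.

## 1. Introduction

A streaming string transducer (SST) [2, 3] is a nondeterministic finite automaton that builds its output in string registers. SSTs are copyless unless stated otherwise. Write $T(u)$ for the set of outputs of $T$ on input $u$. The transducer is *$k$-valued* if $|T(u)|\le k$ for all $u$, and *finite-valued* if it is $k$-valued for some $k$. Write $S\subseteq T$ if $S(u)\subseteq T(u)$ for all $u$. Two transducers are *equivalent* if each is included in the other.

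### Previous proofs

Alur and Deshmukh [3] showed that $k$-valuedness of SSTs is decidable, and asked whether equivalence of finite-valued SSTs is decidable. We know of two proofs that it is.

* **Muscholl and Puppis [13]** gave the first. They normalize the flows, states and transitions of an SST, using word combinatorics, factorization forests and the Fine–Wilf theorem. They then follow the method of Culik and Karhumäki [8], which rests on Ehrenfeucht's compactness property and Makanin's algorithm. The proof gives no complexity bound.
* **Filiot, Jecker, Löding, Muscholl, Puppis and Winter [9]** obtained elementary complexity for $k$-valued SSTs. Building on the theory of delay between runs [10], they prove that a $k$-valued SST decomposes effectively into $k$ single-valued ones. They then apply an equivalence test for finite unions from [3]. The difficulty of this proof lies in the decomposition theorem.

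### What is new

We prove the following theorem directly.

**Theorem 1.** *Let $S$ and $T$ be SSTs, each with at most $n\ge1$ states and at most $m$ registers. For $k\ge1$ put*
$$d=n\,3^m,\qquad K=(d+1)^k,\qquad N_k=(2d)^{K^2}.$$

*(a) If $|T(u)|\le k$ for all inputs $u$ shorter than $N_k$, then $T$ is $k$-valued.*

*(b) If $T$ is $k$-valued and $S(u)\subseteq T(u)$ for all inputs $u$ shorter than $N_k$, then $S\subseteq T$.*

**Corollary (the main theorem of [13]).** *Equivalence of finite-valued SSTs is decidable. No bound on the valuedness needs to be supplied.*

*Proof.* It suffices to decide $S\subseteq T$. The sets $S(u)$ and $T(u)$ are finite and can be computed by listing all runs on $u$. Test the hypothesis of (a) for $k=1,2,\dots$ until it holds, which happens because $T$ is finite-valued. By (a), $T$ is $k$-valued for this $k$. By (b), it remains to check $S(u)\subseteq T(u)$ for the finitely many $u$ shorter than $N_k$. ∎

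The algorithm uses space polynomial in $N_k$ and in the sizes of $S$ and $T$. As $N_k$ is doubly exponential, we also recover the elementary complexity proved in [9].

The whole proof of Theorem 1 is in Section 3. It uses no normal form, word combinatorics, compactness theorem, decomposition or auxiliary decision procedure. The idea is to take a shortest counterexample and record, in entry $(i,j)$ of a matrix, whether it is still a counterexample after the part between positions $i$ and $j$ is deleted. Minimality makes this matrix triangular with nonzero diagonal. Finite-valuedness lets us build it with bounded rank, so its size is bounded.

To our knowledge, this proof and the bound in (b) are new. So is the extension to copyful SSTs in Section 4, which is not needed for the main theorem.

### Sources of the ideas

Encoding words by numbers is standard in this area [1, 5, 14]. Scalar products across a cut of the input underlie the theory of weighted automata; see [6] for a recent treatment that includes string outputs. Lemma 2 is a form of the triangular criterion from the linear algebra method in combinatorics [4]. Lemma 4 is an analogue of representative families of sets [12]. We prove everything that we use from these sources.

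## 2. Definitions

An SST has finite input and output alphabets $\Sigma$ and $\Gamma$, a finite set $X$ of registers, and a finite set $Q$ of states, some initial and some final. It has finitely many transitions $q\xrightarrow{a/f}q'$, where $a\in\Sigma$ and $f:X\to(X\cup\Gamma)^*$ is an *update*. Each final state $q$ carries an output expression $o(q)\in(X\cup\Gamma)^*$. Updates are extended to morphisms that fix $\Gamma$.

A word over $X\cup\Gamma$ is *linear* if no register occurs in it twice. *Copyless* means that every $o(q)$ is linear and that, for every update $f$, the concatenation of the words $f(x)$, $x\in X$, is linear. Updates then map linear words to linear words.

A *run* is a path of zero or more transitions. It is *initial* if it starts in an initial state, *final* if it ends in a final state, and *accepting* if it is both. Let $e$ be the update that erases all registers. For a run $\rho$ with updates $f_1,\dots,f_L$ and last state $q$, put
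$$\nu_\rho=e\circ f_1\circ\dots\circ f_L\quad\text{if $\rho$ is initial},\qquad w_\rho=(f_1\circ\dots\circ f_L)(o(q))\quad\text{if $\rho$ is final}.$$
So $\nu_\rho$ gives the register contents after $\rho$, and $w_\rho$ is a linear word. The output of an accepting run is $\operatorname{out}(\rho)=e(w_\rho)$, and $T(u)$ is the set of outputs of the accepting runs on $u$. If an initial run $\rho$ ends in the state where a final run $\sigma$ starts, then
$$\operatorname{out}(\rho\sigma)=\nu_\rho(w_\sigma).\tag{1}$$

The model of [13] is the special case in which $o(q)$ is a fixed register and inputs carry an end marker. The marker convention can be enforced by a product with a two-state automaton.

## 3. Proof of Theorem 1

### 3.1 A rank bound

**Lemma 2.** *Let $M_1,\dots,M_t$ be rational $\ell\times\ell$ matrices of rank at most $r$. Suppose that no $M_h$ has a zero on its diagonal, and that for all $i<j$ there is an $h$ with $M_h(i,j)=0$. Then $\ell\le r^t$.*

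*Proof.* The matrix $P(i,j)=\prod_h M_h(i,j)$ is triangular with nonzero diagonal, so it has rank $\ell$. Each $M_h(i,j)$ is a sum of $r$ terms of the form $\varphi(i)\psi(j)$. Expanding the product writes $P(i,j)$ as a sum of $r^t$ such terms, so $P$ has rank at most $r^t$. ∎

### 3.2 Outputs are scalar products

Regard the letters of $\Gamma$ as distinct digits in some base $g\ge2$. Let $[z]$ be the value of the digit string $z$, with $[\varepsilon]=0$. For digit strings $z_0,\dots,z_r$ we have
$$[z_0z_1\cdots z_r]=\sum_{i=0}^r\,[z_i]\prod_{j>i}g^{|z_j|}.\tag{2}$$
From now on we identify each output $z$ with the number $[1z]$. This is injective, and **every output is a positive integer**.

**Lemma 3.** *In an SST with at most $n$ states and $m$ registers, one can assign vectors $\alpha(\rho)\in\mathbb Q^d$ to the initial runs and $\beta(\sigma)\in\mathbb Q^d$ to the final runs so that*
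$$\alpha(\rho)\cdot\beta(\sigma)=\begin{cases}\operatorname{out}(\rho\sigma)&\text{if $\rho$ ends where $\sigma$ starts,}\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* For an initial run $\rho$, form the $3^{|X|}$ products obtained by choosing, for each register $x$, one of the three factors
$$1,\qquad [\nu_\rho(x)],\qquad g^{|\nu_\rho(x)|}.$$
Write $w_\sigma=y_1\cdots y_r$ with $y_i\in X\cup\Gamma$, and apply (2) with $z_0=1$ and $z_i=\nu_\rho(y_i)$. Since $w_\sigma$ is linear, each summand is a constant times one of these products. The constant and the choice of product depend only on $\sigma$. Thus $[1\,\nu_\rho(w_\sigma)]$ is a linear combination of the products, with coefficients depending only on $\sigma$.

Give each state its own block of $3^{|X|}$ coordinates. Let $\alpha(\rho)$ hold the products in the block of the last state of $\rho$. Let $\beta(\sigma)$ hold the coefficients in the block of the first state of $\sigma$. Set all other coordinates to zero. The claim follows from (1). ∎

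### 3.3 Boundedly many vectors suffice

For sets of vectors, write $A\cdot B=\{a\cdot b: a\in A,\ b\in B\}$, and $A\cdot b$ for $A\cdot\{b\}$.

**Lemma 4.** *If $T$ is $k$-valued, there are sets $A'(u),B'(u)\subseteq\mathbb Q^d$ for $u\in\Sigma^*$, each of size at most $K$, such that*
$$A'(u)\cdot B'(v)=T(uv)\cup\{0\}\qquad\text{for all }u,v\in\Sigma^*.$$

*Proof.* Apply Lemma 3 to $T$ and define the finite sets
$$A(u)=\{0\}\cup\{\alpha(\rho):\rho\text{ an initial run on }u\},$$
$$B(v)=\{0\}\cup\{\beta(\sigma):\sigma\text{ a final run on }v\}.$$
Then $A(u)\cdot B(v)=T(uv)\cup\{0\}$, which has at most $k+1$ elements.

Let $A'(u)=\{a_1,\dots,a_\ell\}$ be a minimal subset of $A(u)$ such that
$$A'(u)\cdot b=A(u)\cdot b\qquad\text{for every }b\in\textstyle\bigcup_vB(v).$$
By minimality, for each $j$ there is $b_j\in\bigcup_v B(v)$ such that $a_j\cdot b_j$ differs from all the numbers $a_i\cdot b_j$ with $i\ne j$. These other numbers therefore take at most $k$ values. Choose rationals $c_{1j},\dots,c_{kj}$, all different from $a_j\cdot b_j$, that include those values. The $k$ matrices
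$$M_h(i,j)=a_i\cdot b_j-c_{hj}\qquad(1\le h\le k)$$
have rank at most $d+1$ and satisfy the hypotheses of Lemma 2. Hence $\ell\le(d+1)^k=K$.

Symmetrically, there is $B'(v)\subseteq B(v)$ of size at most $K$ such that $a\cdot B'(v)=a\cdot B(v)$ for every $a\in\bigcup_uA(u)$. Then
$$A'(u)\cdot B'(v)=A(u)\cdot B'(v)=A(u)\cdot B(v).\qquad∎$$

### 3.4 Shortest counterexamples

Let $u$ be an input of length $L$. Write $u_{\le i}$ for its first $i$ letters and $u_{>i}$ for the rest, and use the same notation for runs. For $0\le i,j\le L$ put $u_{ij}=u_{\le i}\,u_{>j}$. Then $u_{ii}=u$, and $u_{ij}$ is shorter than $u$ when $i<j$.

For an accepting run $\rho$ on $u$ of a transducer $R\in\{S,T\}$, use the vectors of Lemma 3 for $R$ to define the $(L+1)\times(L+1)$ matrix
$$F_\rho(i,j)=\alpha(\rho_{\le i})\cdot\beta(\rho_{>j}).$$
It has rank at most $d$, and
$$F_\rho(i,i)=\operatorname{out}(\rho)\neq0,\qquad F_\rho(i,j)\in R(u_{ij})\cup\{0\}.\tag{3}$$

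**Proof of (a).** Suppose that $T$ is not $k$-valued, and let $u$ be a shortest input with $|T(u)|>k$. We show that its length $L$ is less than $N_k$.

Take accepting runs $\rho_1,\dots,\rho_{k+1}$ on $u$ with distinct outputs, and consider the $k+2$ matrices $0,F_{\rho_1},\dots,F_{\rho_{k+1}}$. By (3), their entries at any diagonal position are pairwise distinct. At a position $(i,j)$ with $i<j$, their entries lie in $T(u_{ij})\cup\{0\}$. This set has at most $k+1$ elements by minimality of $u$, so two of the entries coincide.

Lemma 2 therefore applies to the pairwise differences of these matrices. There are $\binom{k+2}{2}\le4^k\le K^2$ differences, each of rank at most $2d$. Hence $L+1\le N_k$. ∎

**Proof of (b).** Suppose that $T$ is $k$-valued and $S\not\subseteq T$. Let $u$ be a shortest input with $S(u)\not\subseteq T(u)$. Again we show that its length $L$ is less than $N_k$.

Take an accepting run $\rho$ of $S$ on $u$ with $\operatorname{out}(\rho)\notin T(u)$. The sets given by Lemma 4 are nonempty, so we can list them, with repetitions if necessary, as
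$$A'(u_{\le i})=\{a_{i1},\dots,a_{iK}\},\qquad B'(u_{>j})=\{b_{j1},\dots,b_{jK}\}.$$
Define $K^2$ matrices, each of rank at most $2d$, by
$$M_{rs}(i,j)=F_\rho(i,j)-a_{ir}\cdot b_{js}\qquad(1\le r,s\le K).$$
By Lemma 4,
$$M_{rs}(i,j)=0\text{ for some }r,s\quad\Longleftrightarrow\quad F_\rho(i,j)\in T(u_{ij})\cup\{0\}.$$
For $i=j$ the right side is false, by (3) and the choice of $\rho$. For $i<j$ it is true, by (3) and because $S(u_{ij})\subseteq T(u_{ij})$ by minimality of $u$. Lemma 2 gives $L+1\le(2d)^{K^2}=N_k$. ∎

This completes the proof of Theorem 1, and hence of the theorem of Muscholl and Puppis.

## 4. Supplement: copyful transducers

A *copyful* SST is defined as in Section 2, with no linearity requirement. Filiot and Reynier [11] showed that equivalence of deterministic copyful SSTs is decidable. The proof of Lemma 3 does not apply to this model. However, the principle behind Lemma 4 survives: boundedly many initial runs on an input represent all of them. We combine this principle with the search for polynomial invariants used by Seidl, Maneth and Kemper [14].

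**Theorem 5.** *Given copyful SSTs $S$ and $T$ with $T$ finite-valued, it is decidable whether $S\subseteq T$. In particular, equivalence of finite-valued copyful SSTs is decidable.*

This section alone uses two classical theorems.

* **Hilbert's basis theorem** [7], in the following form: every set of polynomials in $\mathbb Q[y_1,\dots,y_r]$ has a finite subset with the same common zeros in $\mathbb R^r$.
* **Tarski's theorem** [15]: the first-order theory of the real field is decidable.

Call such a set of common zeros *closed*. Closed sets are preserved by intersections, finite unions, and preimages under polynomial maps with rational coefficients.

*Proof of Theorem 5.* Represent register contents $\nu$ by the point $([\nu(x)],g^{|\nu(x)|})_{x\in X}$. By (2), each transition acts on these points by a computable polynomial map with integer coefficients. The output at a final state is likewise an integer polynomial.

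A *configuration* is a pair $(q,y)$ with $q$ a state and $y\in\mathbb R^{2|X|}$. The polynomials above define successors and outputs for all configurations. An initial configuration consists of an initial state and the point for empty registers. For a final run $\sigma$ from $q$, let $p_\sigma(y)$ be the polynomial giving the output obtained by following $\sigma$ from $(q,y)$.

*Step 1: boundedly many classes.* For configurations of $T$, put $(q,y)\sim(q,y')$ if $p_\sigma(y)=p_\sigma(y')$ for all final runs $\sigma$ from $q$. Following the same transition preserves $\sim$. Equivalent configurations at a final state have the same output.

Apply Hilbert's theorem to the polynomials $p_\sigma(y)-p_\sigma(y')$. It gives a number $D$ such that, at each state, at most $D$ runs $\sigma$ suffice to define $\sim$. Let $T$ be $k$-valued, with $k\ge 1$. Each $p_\sigma$ takes at most $k$ values on the configurations $(q,y)$ reached on a fixed input. So the configurations that $T$ reaches on any one input fall into at most $|Q|k^D$ classes.

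*Step 2: certificates.* Given a number $H$, consider tuples $(c;c_1,\dots,c_t)$ with $0\le t\le H$, where $c$ is a configuration of $S$ and the $c_i$ are configurations of $T$. These tuples form finitely many real coordinate spaces, one for each sequence of states. Call a set of tuples closed if its part in each space is closed. A *certificate* is a number $H$ together with a closed set $Z$ such that:

1. For every initial configuration $c$ of $S$, the set $Z$ contains a tuple $(c;c_1,\dots,c_t)$ with all $c_i$ initial.
2. If $(c;c_1,\dots,c_t)\in Z$ and $c'$ is a successor of $c$ on a letter $a$, then $Z$ contains a tuple $(c';c'_1,\dots,c'_{t'})$ in which every $c'_j$ is a successor on $a$ of some $c_i$.
3. If $(c;c_1,\dots,c_t)\in Z$ and $c$ is at a final state, then some $c_i$ is at a final state and has the same output as $c$.

A certificate implies $S\subseteq T$. Indeed, suppose that $S$ reaches $c$ on $u$. By conditions 1 and 2 and induction on $|u|$, the set $Z$ contains a tuple $(c;c_1,\dots,c_t)$ whose $c_i$ are all reached by $T$ on $u$. Now apply condition 3.

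*Step 3: inclusion implies that a certificate exists.* Assume $S\subseteq T$ and put $H=|Q|k^D$. Let $Z_0$ consist of the tuples $(c;c_1,\dots,c_t)$ with $t\le H$ for which there is an input $u$ such that:

* $S$ reaches $c$ on $u$, and $T$ reaches every $c_i$ on $u$;
* every configuration that $T$ reaches on $u$ is equivalent to some $c_i$.

The set $Z_0$ satisfies condition 1, by taking $u=\varepsilon$. It satisfies condition 3 because $S\subseteq T$. For condition 2, the successors of the $c_i$ on $a$ meet every class reached on $ua$. Keeping one from each class leaves at most $H$ of them, by Step 1.

Let $Z$ be the smallest closed set containing $Z_0$. With this $Z$ fixed, let $W$ be the set of all tuples that meet the requirements placed on members of $Z$ by conditions 2 and 3. There are only finitely many choices of indices and transitions in these requirements. So, in each space, $W$ is built by finite unions and intersections from polynomial preimages of $Z$ and from zero sets of polynomials. Hence $W$ is closed. It contains $Z_0$, and therefore it contains $Z$. Thus $(H,Z)$ is a certificate.

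*Step 4: the algorithm.* By Hilbert's theorem, every closed set is described by finitely many rational polynomials, so candidate certificates can be enumerated. For each candidate, conditions 1–3 form a first-order sentence over the reals, which can be decided by Tarski's theorem. Search in parallel for a certificate and for an input $u$ with $S(u)\not\subseteq T(u)$. Exactly one of the two searches succeeds. ∎
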